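\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\PP{\mathbb P}\def\FF{\mathbb F}\def\HH{\mathbb H}
\def\ff{\mathcal F}\def\KK{\mathcal K}\def\BB{\mathcal B}
\def\TT{\mathcal T}\def\cS{\mathcal S}\def\OO{\mathcal O}\def\mm{\mathcal M}
\def\Mbar{\overline{\mathcal M}}\def\defi{\mathfrak D}

\newtheorem{main}{Theorem}
\newtheorem{coro}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
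\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Kalinin Effectivity without Stretchedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a wonderful compactification is Kalinin effective,
Galois maximal or Smith--Thom maximal. No condition is imposed on the
restriction maps in cohomology, and the real structure may permute the
submanifolds of the arrangement. We prove that the Deligne--Mumford space of
rational curves is effective and Galois maximal for every distribution of real
and conjugate marked points, and we obtain the mod $2$ cohomology ring of its
real locus. Finally, we compute the total Betti number of the real locus of an
arbitrary Hilbert square and, in the absence of $2$-torsion, deduce a necessary
and sufficient condition for its maximality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
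\tableofcontents

\section{Introduction}

\subsection{Background and Earlier Work}

This paper concerns the mod $2$ topology of the real loci of wonderful
compactifications \cite{li}, of the moduli spaces $\Mbar_{0,n}$, and of Hilbert
squares.

Each $\sigma\in S_n$ with $\sigma^2=1$ defines a real structure $c_\sigma$ on
$\Mbar_{0,n}$, which conjugates the curve and relabels its marked points by
$\sigma$. The cohomology of the real locus was computed by Etingof, Henriques,
Kamnitzer and Rains \cite{ehkr} when $\sigma=1$. When $\sigma$ has no fixed
point, its rational cohomology ring was computed by Chen, Georgieva and Zinger
\cite{cgz}. Ceyhan \cite{ceyhan} described the homology of these real loci by a
graph complex, and Rains \cite{rains} treated the De Concini--Procesi models of
real subspace arrangements.

Kharlamov and R\u asdeaconu \cite{KR} approached these spaces through Kalinin's
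notion of effectivity \cite{kalinin-eff,kalinin}. Their main theorem
\cite[Theorem 5.11]{KR} shows that effectivity passes from an arrangement in
$X$ to its wonderful compactification under two assumptions. Every member of
the arrangement must be invariant. The arrangement must also be
\emph{stretched}: restriction from $X$ to each member must be surjective in
cohomology, on the complex and on the real loci. They apply this to
$(\Mbar_{0,n},c_\sigma)$ when $\sigma$ has a fixed point, and leave the
remaining case open. They also show that a maximal effective manifold has a
maximal Hilbert square. In the opposite direction, their later paper
\cite{KR-low} bounds the deficiency of Hilbert squares from below.

\subsection{Framework: Maximality and Effectivity}

Let $X$ be a closed manifold with a smooth involution $c$ and fixed locus $F$.
Its \emph{Smith--Thom deficiency} is $\defi(X)=\beta_*(X)-\beta_*(F)\ge0$, and
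$X$ is \emph{maximal} if $\defi(X)=0$. It is \emph{Galois maximal} if
$\beta_*(F)$ equals the dimension of
$$
\widehat H^*(X)=\ker(1+c^*)/\im(1+c^*).
$$
The Borel spectral sequence induces Kalinin's filtration
$\ff_0\subseteq\ff_1\subseteq\cdots$ of $H^*(F)$, and $X$ is \emph{effective}
if $\ff_k=\Sq H^{\le k/2}(F)$ for all $k$. The maximal effective spaces are
exactly the conjugation spaces of \cite{HHP}; see \cite[Proposition 2.22]{KR}.

\subsection{Main Results and Consequences}

Let $\BB$ be a building set of connected submanifolds of $X$ (Definition
\ref{building}). Its \emph{flats} are $X$ and the connected components of the
intersections of its members. The \emph{factors} of a flat are the minimal
members containing it. We call a flat \emph{essential} if none of its factors
is a hypersurface. In particular, $X$ is essential.

\begin{main}\label{A}
Let $(X,c)$ be a compact connected complex manifold with a real structure, let
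$\BB$ be a building set whose members are permuted by $c$, and let $X_\BB$ be
its wonderful compactification.
\begin{itemize}
\item[1)] $X_\BB$ is effective (respectively, Galois maximal) if and only if
every invariant essential flat is effective (respectively, Galois maximal).
\item[2)] $X_\BB$ is maximal (respectively, a conjugation space) if and only if
every essential flat is invariant and is maximal (respectively, a conjugation
space).
\item[3)] If one of these four conditions on flats holds with the word
``essential'' omitted, then every invariant boundary stratum of $X_\BB$ has the
corresponding property.
\end{itemize}
\end{main}

Thus both assumptions of \cite[Theorem 5.11]{KR} can be dropped from its
assertions on effectivity and maximality, and these assertions have a converse.
The next corollary extends \cite[Theorems 1 and 4]{KR}.

\begin{coro}\label{B}
\begin{itemize}
\item[1)] The De Concini--Procesi model of a conjugation-invariant building set
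of complex linear subspaces of $\PP^n$ is effective and Galois maximal.
\item[2)] Let $\sigma\in S_m$ satisfy $\sigma^2=1$, give $X^m$ the real
structure $(p_i)\mapsto(c\,p_{\sigma(i)})$, and let $\BB$ be an invariant
building set of polydiagonals. If $X$ is effective (respectively, Galois
maximal), so is $(X^m)_\BB$. For the Fulton--MacPherson and Ulyanov
compactifications the converse holds whenever $(m-1)\dim X\ge2$.
\end{itemize}
\end{coro}

When $\sigma$ has no fixed point, Kapranov's blow-up model of $\Mbar_{0,n}$ is
not equivariant. We use a decomposition of the diagonal instead, which treats
all $\sigma$ at once.

\begin{main}\label{C}
Let $n\ge3$, let $\sigma\in S_n$ satisfy $\sigma^2=1$, and let $F_\sigma$ be
the real locus of $(\Mbar_{0,n},c_\sigma)$.
\begin{itemize}
\item[1)] $(\Mbar_{0,n},c_\sigma)$ is effective and Galois maximal.
\item[2)] $H^*(F_\sigma)$ is spanned by the classes $[F(Z)]$ of the real loci of
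the invariant closed strata $Z$. With $R=H^{2*}(\Mbar_{0,n})$, the rule
$[F(Z)]\mapsto[Z]$ defines a ring isomorphism
$$
H^*(F_\sigma)\cong R^\sigma/(1+\sigma)R,
$$
which doubles degrees and transforms $\Sq^i$ into $\Sq^{2i}$.
\item[3)] For every $p$,
$\ \beta_p(F_\sigma)=\Trace\big(\sigma\mid H^{2p}(\Mbar_{0,n};\QQ)\big)$.
\end{itemize}
\end{main}

The right-hand sides are explicit: $R$ is given by Keel's presentation
\cite{keel}, and the traces by Getzler's character formula \cite{getzler}.

For Hilbert squares we need two invariants. Let $\tau(X)$ be the dimension of
the $H^*(BG)$-torsion of the equivariant cohomology $H^*_G(X)$. Put
$$
\varepsilon(X)=\sum_{k\ge0}d\big(\ff_k,\ \Sq H^{\le k/2}(F)\big),
\qquad d(U,V)=\dim\frac{U+V}{U\cap V},
$$
so that $\varepsilon(X)=0$ if and only if $X$ is effective.

\begin{main}\label{D}
Let $X$ be a compact connected complex manifold of dimension $n\ge1$ with a
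real structure, $F$ its real locus, and $f=\beta_*(F)$. Then
\begin{equation}\label{real-square}
\beta_*(F(X^{[2]}))=\binom f2+nf+\tau(X)-\varepsilon(X).
\end{equation}
Suppose also that $F\ne\emptyset$ and that $H^*(X;\ZZ)$ has no $2$-torsion. If
$X$ is maximal, then
\begin{equation}\label{def-square}
\defi(X^{[2]})=4\sum_{p=0}^{n-1}
\dim\frac{\ff_{2p+1}+\Sq H^{\le p}(F)}{\ff_{2p+1}}.
\end{equation}
Moreover, $X^{[2]}$ is maximal if and only if $X$ is maximal and
$\Sq H^p(F)\subseteq\ff_{2p+1}$ for all $p$.
\end{main}

The necessity of the maximality of $X$ was known \cite{fu,KR-def}. In
\cite{KR-def,KR-low} the deficiency is expressed through the rank of a
Mayer--Vietoris map, and Theorem \ref{D} comes from computing that rank. The
bounds of \cite[Theorem 1.1]{KR-low} follow from \eqref{def-square} by keeping
the terms with $2p+1<n$ and bounding each from below by
$\dim H^{\le p}(F)-\dim H^{\le 2p+1}(X)$. We also obtain the converse of
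\cite[Corollary 6]{KR}, and the exact value of the deficiency whose growth is
estimated in \cite[Theorem 1.2]{KR-low}.

\begin{coro}\label{E}
\begin{itemize}
\item[1)] If $F\neq\emptyset$ and $H^{\rm odd}(X)=0$, then $X^{[2]}$ is maximal
if and only if $X$ is a conjugation space.
\item[2)] If $X$ is a maximal real abelian variety of dimension $n$, then
$$
\defi(X^{[2]})=n\binom{2n}{n}-2^{2n-1}.
$$
\end{itemize}
\end{coro}

\subsection*{Notation and conventions}
\begin{itemize}
\item[1)] A real structure is an anti-holomorphic involution $c$. We write
$G=\{1,c\}$, and $F(\cdot)$ denotes passage to fixed loci, for spaces and for
equivariant maps.
\item[2)] Coefficients are in $\FF_2$ unless indicated. The symbols $\beta_i$,
$\beta_*$ and $\beta_{\rm odd}$ stand for the Betti numbers, their sum, and
their sum in odd degrees.
\item[3)] $\Sq=1+\Sq^1+\cdots$ is the total Steenrod square. The Gysin
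homomorphism of a map $h$ is $h_!$, and $\int$ is the Gysin homomorphism to a
point.
\end{itemize}

\section{Kalinin's filtration and Gysin homomorphisms}

This section puts known material into the form that we need.

\subsection{The module structure}

Let $M$ be a closed smooth $G$-manifold with fixed locus $F$. Then $H_G^*(M)$
is a finitely generated graded module over $H^*(BG)=\FF_2[u]$, and there is an
exact sequence
\begin{equation}\label{gysin}
\cdots\to H_G^{k-1}(M)\xrightarrow{u}H_G^k(M)\xrightarrow{\res}H^k(M)
\xrightarrow{\tr}H_G^k(M)\xrightarrow{u}\cdots
\end{equation}
with $\res\circ\tr=1+c^*$. By Borel's localization theorem \cite{AP}, the
restriction $H_G^*(M)\to H^*(F)[u]$ is bijective in large degrees. Its kernel
is therefore the torsion submodule $T(M)$. Setting $u=1$ in this restriction
gives a ring homomorphism $r:H_G^*(M)\to H^*(F)$.

\begin{lem}\label{module}
\begin{itemize}
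\item[1)] $\ff_k=r(H_G^k(M))$ for every $k$.
\item[2)] $M$ is maximal if and only if $T(M)=0$.
\item[3)] $M$ is Galois maximal if and only if $uT(M)=0$, and if and only if
$\im(\res)=H^*(M)^G$. In this case $\dim T(M)=\frac12\defi(M)$, and
$\res(x)\mapsto r(x)$ defines an isomorphism
$\widehat H^k(M)\cong\ff_k/\ff_{k-1}$.
\end{itemize}
\end{lem}

\begin{proof}
By definition, $\ff_k$ is the image under $r$ of the $i$-th term of the Serre
filtration of $H_G^{k+i}(M)$, for large $i$. That term is the kernel of the
restriction to $S^{i-1}\times_GM$. Up to homotopy, this space is a sphere
bundle over the Borel construction, with Euler class $u^i$. So the kernel is
$u^iH_G^k(M)$, which proves 1).

Write $H_G^*(M)$ as the sum of a free graded module, necessarily of rank
$\beta_*(F)$, and $m$ graded cyclic modules $\FF_2[u]/u^{a_j}$. Let $m_1$ be
the number of $j$ with $a_j=1$. By \eqref{gysin},
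$$
\beta_*(M)=\beta_*(F)+2m,\quad \dim\im(\res)=\beta_*(F)+m,\quad
\dim\im(1+c^*)=m_1.
$$
This gives 2), and shows that each of the three conditions in 3) means $m=m_1$.
When they hold, $\res$ identifies $H^*(M)^G$ with $H_G^*(M)/uH_G^*(M)$, and
$\im(1+c^*)$ with the image of $\ker u=T(M)$. The last assertion follows.
\end{proof}

\begin{rmk}\label{degrees}
The sequence \eqref{gysin} also keeps track of degrees. A free generator of
degree $k$ contributes $1$ to $\beta_k(M)$ and $1$ to $\dim\ff_k/\ff_{k-1}$. A
summand $\FF_2[u]/u^a$ generated in degree $k$ contributes $1$ to $\beta_k(M)$
and $1$ to $\beta_{k+a-1}(M)$. In particular $a\le\dim M+1$, and
$\ff_{\dim M}=H^*(F)$.
\end{rmk}

\subsection{Compatibility with Gysin homomorphisms}

Put
$$
\rho=\Sq^{-1}\circ\, r,\qquad \KK_k(M)=\rho(H_G^k(M))=\Sq^{-1}\ff_k .
$$
Then $\rho$ is a surjective ring homomorphism commuting with pull-backs, and
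$M$ is effective if and only if $\KK_k(M)=H^{\le k/2}(F)$ for all $k$. The next
lemma is a form of the description of equivariant cycle classes on real loci
due to Kahn, Krasnov and van Hamel; see \cite{hamel} and \cite[Section 1]{BW}.

\begin{lem}\label{rho}
Let $X$ and $Y$ be compact complex manifolds with real structures, not
necessarily connected.
\begin{itemize}
\item[1)] If $h:Y\to X$ is holomorphic and equivariant, then
$\rho\circ h_!=F(h)_!\circ\rho$.
\item[2)] Let $V$ be a complex vector bundle of rank $d$ on $X$ with an
anti-linear involution covering $c$, and let $V_\RR\to F(X)$ be its fixed part.
Then the equivariant Euler class satisfies $\rho(e_G(V))=w_d(V_\RR)$.
\item[3)] If $X$ has pure dimension $n$, then $\KK_k(X)$ and $\KK_{2n-1-k}(X)$
are orthogonal for the Poincar\'e pairing of $F(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $i:F\to X$ be the inclusion of the real locus. Its normal bundle is $TF$,
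with $G$ acting by $-1$. The equivariant Euler class $e$ of this bundle is
invertible in $H^*(F)[u^{\pm1}]$, and it becomes the total Stiefel--Whitney
class $w(F)$ at $u=1$. After inverting $u$, every $x\in H_G^*(X)$ equals
$i_!(e^{-1}i^*x)$, since both classes have the same restriction to $F$. Hence
\begin{equation}\label{integral}
\Big(\int_Xx\Big)\Big|_{u=1}=\int_F w(F)^{-1}\Sq(\rho x)=\int_F\rho x,
\end{equation}
where the second equality is Wu's formula. This proves 3), because $\int_X$
vanishes in degrees below $2n$. For $y\in H_G^*(Y)$, the projection formula and
\eqref{integral} give
$$
\int_{F(X)}\rho(h_!y)\,\rho(x)=\int_{F(Y)}\rho(y)\,F(h)^*\rho(x)
=\int_{F(X)}\big(F(h)_!\rho(y)\big)\,\rho(x).
$$
As $\rho$ is onto, 1) follows by Poincar\'e duality. Finally,
$V|_F=V_\RR\oplus\sqrt{-1}\,V_\RR$, so that
$r(e_G(V))=w_d(V_\RR)\,w(V_\RR)=\Sq w_d(V_\RR)$.
\end{proof}

We shall quote the following results.

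\begin{thm}[Kalinin \cite{kalinin-eff,kalinin}; see
{\cite[Sections 2 and 3]{KR}}]\label{kal}
\hfill
\begin{itemize}
\item[1)] If $M$ is effective and Galois maximal, the isomorphisms
$$
\psi:H^p(F)\xrightarrow{\ \Sq\ }\ff_{2p}/\ff_{2p-1}\cong\widehat H^{2p}(M)
$$
form a ring isomorphism, and $\psi\circ\Sq^i=\Sq^{2i}\circ\,\psi$.
\item[2)] The square of a closed manifold, with the involution exchanging the
factors, is effective and Galois maximal.
\item[3)] Effectivity and Galois maximality are each preserved by products.
\end{itemize}
\end{thm}

\section{Wonderful Compactifications}

\subsection{Building sets and nests}

Let $X$ be a compact connected complex manifold.

\begin{defn}\label{building}
A finite set $\BB$ of connected closed complex submanifolds of $X$ of positive
codimension is a \emph{building set} if all intersections of its members are
clean, and if every flat $A\ne X$ is a component of the intersection of its
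factors, these being transversal along $A$.
\end{defn}

Near each point of $X$ this is the definition of \cite{li}. The disconnected
members allowed in \cite{KR} are covered by replacing them with their
components, which does not change the compactification.

The wonderful compactification $\pi:X_\BB\to X$ is the closure of
$X\setminus\bigcup B$ in $X\times\prod_B\Bl_BX$. It is nonsingular, and its
boundary is a normal crossing divisor with nonsingular components $D_B$,
$B\in\BB$ \cite[Theorem 1.2]{li}. A \emph{boundary stratum} is a connected
component of an intersection of these divisors.

A \emph{nest} consists of a flat $X_\TT$, its \emph{support}, and the set $\TT$
of all factors of the terms of some chain of flats
$X_\TT=A_1\subseteq\dots\subseteq A_l$. The support is a component of
$\bigcap_{B\in\TT}B$, and the empty nest has support $X$. For $B\in\TT$, let
$r_B$ be the codimension of $B$ in the intersection of the members of $\TT$
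which strictly contain it (in $X$, if there are none). Put
$$
D_\TT=\pi^{-1}(X_\TT)\cap\bigcap_{B\in\TT}D_B .
$$

Let $B$ be a minimal member of $\BB$, and let $X'=\Bl_BX$, with exceptional
divisor $E$. We use the following facts from \cite[Propositions 2.8 and
2.13]{li} and \cite[Proposition 2.7 and Lemma 3.4]{li-motive}. They are local
on $X$, and their proofs apply equally to complex manifolds.
\begin{itemize}
\item[(a)] The divisor $E$ and the proper transforms of the other members form
a building set $\BB'$. One has $X'_{\BB'}=X_\BB$, with the same boundary
divisors, and $D_B$ is the pull-back of $E$.
\item[(b)] The nests of $\BB'$ correspond bijectively to those of $\BB$. One
has $r_E=1$, and the numbers $r$ of the other members are unchanged.
\item[(c)] If $B\notin\TT$, the support $X'_\TT$ is the blow-up of $X_\TT$
along $X_\TT\cap B$, and $E$ cuts out its exceptional divisor transversally.
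Each component $C$ of $X_\TT\cap B$ supports a nest $\TT\cup\{B\}$, and its
codimension in $X_\TT$ is the number $r_B$ of that nest. The corresponding
support in $X'$ is the exceptional divisor over $C$. Every nest containing $B$
arises in this way exactly once.
\end{itemize}
Iterating (a) and (b) until all members are hypersurfaces shows that the
$D_\TT$ with $\TT\neq\emptyset$ are exactly the boundary strata.

\subsection{Li's decomposition}

Fix a nest $\cS$. Let $N(\cS)$ be the set of pairs $(\TT,\mu)$, where
$\TT\supseteq\cS$ is a nest with $X_\TT\subseteq X_\cS$, and
$\mu=(\mu_B)_{B\in\TT}$ is a family of integers with
$$
0\le\mu_B<r_B\ \text{ for }B\in\cS,\qquad
0<\mu_B<r_B\ \text{ for }B\in\TT\setminus\cS .
$$
Put $|\mu|=\sum\mu_B$. Consider the inclusion $j:D_\TT\to D_\cS$, the
projection $g:D_\TT\to X_\TT$, and the vector bundle
$$
V=\bigoplus_{B\in\cS}\OO(D_B)^{\oplus\mu_B}\ \oplus
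\bigoplus_{B\in\TT\setminus\cS}\OO(D_B)^{\oplus(\mu_B-1)}
$$
on $D_\TT$. The rank of $V$ and the codimension of $j$ add up to $|\mu|$.
Define $\Phi_{\TT,\mu}(a)=j_!(e(V)\,g^*a)$.

\begin{prop}\label{li-dec}
The maps $\Phi_{\TT,\mu}$ add up to an isomorphism
$$
\Phi:\bigoplus_{(\TT,\mu)\in N(\cS)}H^{*-2|\mu|}(X_\TT)\longrightarrow
H^*(D_\cS).
$$
\end{prop}

For algebraic varieties and $\cS=\emptyset$ this is due to Li
\cite[Theorems 3.1 and 3.2]{li-motive}. We repeat his induction in the present
generality.

\begin{proof}
We induct on the number of members of codimension at least $2$. If there are
none, then $D_\cS=X_\cS$ and $N(\cS)=\{(\cS,0)\}$. Otherwise we blow up a
minimal member $B$ of codimension at least $2$. The map $\Phi'$ defined by
$\BB'$ is an isomorphism by induction. Denote by $b$ the restrictions of the
blow-down map.

\emph{Case 1: $B\in\cS$.} By (b), the summands of $\Phi'$ are indexed by the
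pairs in $N(\cS)$ with $\mu_B=0$. By (c), $X'_\TT$ is a $\PP^{r_B-1}$-bundle
over $X_\TT$, and
$$
H^*(X'_\TT)=\bigoplus_{0\le t<r_B}[E]^t\,b^*H^*(X_\TT).
$$
By (a), the map $\Phi'_{\TT,\mu}$ restricts on the $t$-th summand to the map
$\Phi_{\TT,\mu}$ with $\mu_B$ replaced by $t$.

\emph{Case 2: $B\notin\cS$.} The summands of $\Phi'$ are now indexed by the
pairs in $N(\cS)$ with $B\notin\TT$. By (c) and the blow-up formula,
$$
H^*(X'_\TT)=b^*H^*(X_\TT)\oplus\bigoplus_C\bigoplus_{0<t<r_B}
(i_C)_!\big([E]^{t-1}b^*H^*(C)\big),
$$
where $i_C$ is the inclusion of the exceptional divisor over $C$. On the first
summand $\Phi'_{\TT,\mu}$ gives $\Phi_{\TT,\mu}$. The pull-back $D_B$ of $E$ is
transversal to $D_\TT$. Hence $D_\TT\to X'_\TT$ is transversal to $i_C$, with
preimage $D_{\TT\cup\{B\}}$. By base change, $\Phi'_{\TT,\mu}$ gives on the
summand $(C,t)$ the map attached to the nest $\TT\cup\{B\}$ with support $C$
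and with $\mu_B=t$.

In both cases $\Phi$ is the composition of $\Phi'$ with an isomorphism.
\end{proof}

\subsection{The equivariant decomposition -- Proof of Theorem \ref{A}}

Suppose now that a real structure $c$ permutes the members of $\BB$. It lifts
to $X_\BB$. The individual blow-ups used above need not be equivariant, but
they do not appear in the definition of $\Phi$.

\begin{thm}\label{eq-dec}
Let $\cS$ be an invariant nest.
\begin{itemize}
\item[1)] As an $\FF_2[u]$-module, $H_G^*(D_\cS)$ is the direct sum of the
modules $H_G^{*-2|\mu|}(X_\TT)$ with $(\TT,\mu)\in N(\cS)^G$, and of one
nonzero module annihilated by $u$ for each free orbit in $N(\cS)$.
\item[2)] There is a graded isomorphism
$$
\Phi_F:\bigoplus_{(\TT,\mu)\in N(\cS)^G}H^{*-|\mu|}(F(X_\TT))
\longrightarrow H^*(F(D_\cS))
$$
which maps $\bigoplus\KK_{k-2|\mu|}(X_\TT)$ onto $\KK_k(D_\cS)$ for every $k$.
\end{itemize}
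\end{thm}

\begin{proof}
Form the disjoint unions $Z=\coprod X_\TT$ and $W=\coprod D_\TT$ over
$N(\cS)$. They inherit real structures for which $g:W\to Z$ and $j:W\to D_\cS$
are equivariant. The maps $\OO(D_B)\to\OO(D_{cB})$,
$\varphi\mapsto\overline{\varphi\circ c}$, define an anti-linear involution of
the bundle $V$ on $W$. We obtain an $\FF_2[u]$-linear map
$$
\Phi_G:H_G^*(Z)\to H_G^*(D_\cS),\qquad \Phi_G(a)=j_!(e_G(V)\,g^*a).
$$
It preserves degrees once the summand of each orbit in $N(\cS)$ is shifted by
$2|\mu|$.

The maps $\Phi_G$ and $\Phi$ form a morphism between the exact sequences
\eqref{gysin} of $Z$ and of $D_\cS$, and $\Phi$ is bijective. Assume that
$\Phi_G$ is bijective in degree $k-1$, as it is for $k=0$. The four lemma shows
that $\Phi_G$ is injective in degree $k$. Using this, the other four lemma
shows that it is surjective in degree $k$. So $\Phi_G$ is an isomorphism. A
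free orbit contributes $H_G^*(G\times X_\TT)=H^*(X_\TT)$, on which $u$ acts by
zero. This proves 1).

The real locus of $Z$ is the disjoint union of the $F(X_\TT)$ over $N(\cS)^G$.
Put
$$
\Phi_F(a)=F(j)_!\big(w_{\rm top}(V_\RR)\,F(g)^*a\big).
$$
This map raises degrees by $|\mu|$ on the summand $(\TT,\mu)$, and Lemma
\ref{rho} gives $\rho\circ\Phi_G=\Phi_F\circ\rho$. Since $\rho$ is bijective in
each large degree, $\Phi_F$ is bijective. The same identity in degree $k$ gives
the assertion on $\KK_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The isomorphism $\Phi_F$ also maps $\bigoplus H^{\le k/2-|\mu|}(F(X_\TT))$ onto
$H^{\le k/2}(F(D_\cS))$. Hence $D_\cS$ is effective if and only if $X_\TT$ is
effective for every $(\TT,\mu)\in N(\cS)^G$. By Lemma \ref{module} and Theorem
\ref{eq-dec}(1), the same holds for Galois maximality. Likewise, $D_\cS$ is
maximal if and only if $G$ acts trivially on $N(\cS)$ and all the supports
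$X_\TT$ occurring there are maximal. This proves 3).

Now take $\cS=\emptyset$, so that $D_\cS=X_\BB$. If $(\TT,\mu)\in
N(\emptyset)$, then $\codim B\ge r_B\ge2$ for all $B\in\TT$. Thus the members
of $\TT$ and its support are essential flats. Conversely, the factors of an
essential flat $A$, taken with all $\mu_B=1$, form an element of $N(\emptyset)$
with support $A$. This element is invariant exactly when $A$ is. Items 1) and
2) follow.
\end{proof}

\section{Effectivity and the diagonal}

Kalinin showed that a real variety paved by real affine spaces is maximal and
effective; see \cite[Theorem 3.4]{KR}. For the effectivity of a projective
variety, open subsets of affine spaces suffice, and they may be permuted.

\begin{thm}\label{strat}
Let $X$ be a nonsingular connected projective variety of dimension $n$ with a
real structure $c$. Suppose that $X$ is partitioned into finitely many locally
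closed subvarieties $U_i$, $i\in I$, permuted by $c$, with closures $Z_i$, such
that:
\begin{itemize}
\item[(i)] $Z_i\setminus U_i$ is a union of strata of smaller dimension;
\item[(ii)] each $U_i$ is isomorphic to a nonempty Zariski open subset of an
affine space, by an isomorphism defined over $\RR$ if $U_i$ is invariant.
\end{itemize}
Then $X$ is effective and Galois maximal, $\widehat H^*(X)$ is spanned by the
classes of the invariant $Z_i$, and
$$
\beta_p(F(X))=(-1)^p\Trace\big(c^*\mid H^{2p}(X;\QQ)\big).
$$
\end{thm}

We decompose the diagonal as is usual for linear varieties \cite{totaro-lin},
but over $\RR$. Algebraic cycles and correspondences were applied to maximal
varieties in \cite{krasnov,hamel,fu}.

\begin{proof}
Regard $X\times X$ as a scheme over $\RR$, filtered by the closed unions of the
strata $U_i\times U_j$ of dimension at most $d$, for $d=0,1,\dots$. Each
successive difference is a disjoint union of open subschemes of
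$\mathbb A^d_\RR$, coming from invariant strata, and of $\mathbb A^d_\CC$,
coming from pairs of conjugate strata. The Chow group of such a subscheme is
generated by its fundamental class. By the localization sequence
\cite[Sections 1.8 and 1.9]{fulton}, the Chow group of $X\times X$ over $\RR$
is generated by the closures of these subschemes. Applying this to the
diagonal and passing to complex points, we get
$$
[\Delta]=\sum_{\dim Z_i+\dim Z_j=n}a_{ij}\,[Z_i]\times[Z_j]
\quad\text{in }H^{2n}(X\times X;\ZZ),
$$
with integers $a_{ij}$ satisfying $a_{ci,cj}=a_{ij}$. Hence, for all
$x\in H^*(X;\ZZ)$,
\begin{equation}\label{expand}
x=\sum_{i,j}a_{ij}\Big(\int_Xx\,[Z_i]\Big)[Z_j].
\end{equation}
In particular, $H^*(X;\ZZ)$ is torsion free and vanishes in odd degrees.

Let $\theta$ act on $H^{2p}(X;\ZZ)$ by $(-1)^pc^*$. It is a ring involution
which preserves $\int_X$ and sends $[Z_i]$ to $[Z_{ci}]$. The map
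$\ZZ^I\to H^*(X;\ZZ)$, $e_j\mapsto[Z_j]$, is therefore equivariant. By
\eqref{expand} and the invariance of $(a_{ij})$, it has the equivariant section
$x\mapsto\sum a_{ij}(\int_Xx[Z_i])\,e_j$.

Reduce this section modulo $2$. It shows that every invariant class in $H^*(X)$
is a sum of classes $[Z_i]$ with $ci=i$ and of classes $(1+c^*)[Z_i]$. The
latter lie in $\im(\res\circ\tr)$. For $ci=i$, choose a resolution of $Z_i$
over $\RR$, let $h_i$ be its map to $X$, and put $z_i=(h_i)_!1\in H_G^*(X)$.
Then $\res z_i=[Z_i]$. So $X$ is Galois maximal by Lemma \ref{module}, and
these classes span $\widehat H^*(X)$.

By Lemma \ref{module}(3) and induction on $k$, the space $\KK_k(X)$ is spanned
by the $\rho(z_i)$ with $\codim Z_i\le k/2$. By Lemma \ref{rho}, the class
$\rho(z_i)=F(h_i)_!1$ is homogeneous of degree $\codim Z_i$. Taking $k$ large,
we see that these homogeneous classes span $H^*(F(X))$. Therefore
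$\KK_k(X)=H^{\le k/2}(F(X))$ for every $k$, and $X$ is effective.

Finally, $(H^{2p}(X;\ZZ),\theta)$ is a direct summand of the permutation
lattice $\ZZ^I$, so its group $H^1(G;\cdot)$ vanishes. Every lattice with an
involution is a sum of trivial, sign and regular lattices, and this vanishing
excludes the sign lattice. Thus $H^{2p}(X;\ZZ)\cong\ZZ^a\oplus\ZZ[G]^b$, and
the trace of $\theta$ equals $a=\dim\widehat H^{2p}(X)=\beta_p(F(X))$.
\end{proof}

\section{Examples}

\subsection{Subspace arrangements and configuration spaces -- Proof of
Corollary \ref{B}}

In the first case the invariant flats are projective spaces with their standard
real structure, and Theorem \ref{A} applies.

In the second case the flats are polydiagonals, indexed by partitions of
$\{1,\dots,m\}$. An invariant flat is a product, with a factor $(X,c)$ for each
block preserved by $\sigma$, and a factor $X\times X$ with the involution
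$(p,q)\mapsto(cq,cp)$ for each pair of exchanged blocks. The diffeomorphism
$(p,q)\mapsto(p,cq)$ turns the latter involution into the exchange of factors.
The direct assertion now follows from Theorems \ref{kal} and \ref{A}. For the
converse, the Fulton--MacPherson and Ulyanov building sets both contain the
small diagonal $X$. It is an invariant essential flat when its codimension
$(m-1)\dim X$ is at least $2$. \qed

\subsection{Stable rational curves -- Proof of Theorem \ref{C}}

Let $S$ be a finite set with $|S|\ge3$, equipped with an involution
$s\mapsto s'$. The space $\mm_{0,S}$ of configurations of distinct points
$(z_s)_{s\in S}$ in $\PP^1$, modulo projective transformations, has the real
structure $(z_s)\mapsto(\bar z_{s'})$.

\begin{lem}\label{open}
The real variety $\mm_{0,S}$ is isomorphic to a Zariski open subset of
$\mathbb A_\RR^{|S|-3}$.
\end{lem}

\begin{proof}
Every anti-linear involution of $\CC^d$ is the standard one in a suitable
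basis. So it suffices to find an open embedding in $\CC^{|S|-3}$ under which
the real structure becomes anti-linear.

If the involution of $S$ has a fixed point, then $S$ contains an invariant
triple. Place this triple at $(0,1,\infty)$ if its three elements are fixed,
and at $(\sqrt{-1},-\sqrt{-1},\infty)$ otherwise, with the fixed element at
$\infty$. The remaining $z_s$ are the required coordinates.

If there is no fixed point, choose two orbits $\{a,a'\}$ and $\{b,b'\}$, and
put $z_a=0$, $z_{a'}=\infty$. The other $z_s$ lie in $\CC^*$ and are defined up
to a common factor, and the real structure is $(z_s)\mapsto(1/\bar z_{s'})$.
Choose one element $s$ in each remaining orbit and set
$$
t=\frac{z_b}{z_{b'}},\qquad x_s=\frac{z_s}{z_b},\qquad
y_s=\frac{z_{b'}}{z_{s'}} .
$$
These $|S|-3$ functions define an open embedding, and the real structure
becomes $(t,x_s,y_s)\mapsto(\bar t,\bar y_s,\bar x_s)$.
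\end{proof}

The torus appearing in the second case is that of the Losev--Manin space, which
Hassett, Tschinkel and Zhang \cite{htz} use to study the rationality of forms
of $\Mbar_{0,n}$.

\begin{proof}[Proof of Theorem \ref{C}]
Stratify $\Mbar_{0,n}$ by the dual tree $\Gamma$ of the curve. This
stratification satisfies condition (i) of Theorem \ref{strat}. Its strata are
$U_\Gamma=\prod_v\mm_{0,S_v}$, where $S_v$ is the set of edges and legs at the
vertex $v$, and $c_\sigma(U_\Gamma)=U_{\sigma\Gamma}$. Over $\CC$, each stratum
is open in an affine space.

If $\sigma\Gamma=\Gamma$, then $\sigma$ extends uniquely to an involution of
$\Gamma$. A fixed vertex contributes to $U_\Gamma$ a real factor as in Lemma
\ref{open}. Two exchanged vertices contribute a factor
$U\times\bar U\subseteq\CC^d\times\CC^d$, with $U$ Zariski open and with the
anti-linear involution $(x,y)\mapsto(\bar y,\bar x)$. So condition (ii) holds,
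and Theorem \ref{strat} gives 1).

The closed strata $Z_\Gamma$ are nonsingular, so Lemma \ref{rho} gives
$\psi([F(Z_\Gamma)])=[Z_\Gamma]$ for invariant $\Gamma$. The classes of all
closed strata span $H^*(\Mbar_{0,n};\ZZ)$ by \eqref{expand}, and
$\theta[Z_\Gamma]=[Z_{\sigma\Gamma}]$. Hence $\theta$ is the natural action of
$\sigma$. Items 2) and 3) now follow from Theorems \ref{kal}(1) and
\ref{strat}.
\end{proof}

\begin{exa}
Let $n=2l$, and let $\sigma$ have no fixed point. The space
$H^2(\Mbar_{0,n};\QQ)$ is spanned by the boundary divisors, of which $2^l-1$
are invariant. The relations are the divisors of the units
$\prod(z_i-z_j)^{a_{ij}}$. They form the kernel of the natural surjection
$\QQ^{\binom n2}\to\QQ^n$, and $\sigma$ has trace $l$ on this kernel. Hence
$\beta_1(F_\sigma)=2^l-l-1$, while the first rational Betti number is
$2^{l-1}-1$ by \cite{cgz}. For $n=6$ the mod $2$ Betti numbers are $1,4,4,1$.
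\end{exa}

\begin{rmk}
The proof of \cite[Theorem 2(ii)]{KR} treats conjugate centers in Kapranov's
construction as disjoint, but they can meet. For $n=7$, two complementary
triples among the six chosen points of $\PP^4$ span planes with a common point,
which lies on none of the lines blown up earlier. Theorem \ref{A} allows such
centers, so Corollary \ref{B}(1) completes that argument.
\end{rmk}

\section{Hilbert Squares}

Let $X$, $F$, $n$ and $f$ be as in Theorem \ref{D}. Let $M$ be either $(X,c)$
or $F\times F$ with the exchange of factors. In both cases the fixed locus is
$F$ and its normal bundle is $TF$. Remove an open invariant tubular
neighborhood of $F$ from $M$ and take the quotient by $G$. The result is a
compact manifold $\HH_M$ with boundary $P=\PP_\RR(TF)$. A real subscheme of
length two in $X$ is a conjugate pair of points, a pair of real points, or a
real tangent direction. This gives the decomposition
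\begin{equation}\label{glue}
F(X^{[2]})=\HH_X\cup_P\HH_{F\times F}
\end{equation}
of \cite{KR-def}; see also \cite[Section 3.1]{KR-low}.

We have $H^*(P)=H^*(F)[u]/(e)$ with $e=\sum_iw_i(F)u^{n-i}$, so that
$\beta_*(P)=nf$. Let $L_M\subseteq H^*(F)[u]$ be the image of $H_G^*(M)$. The
next lemma refines the argument of \cite[Proposition 7.2]{KR}.

\begin{lem}\label{half}
The module $L_M$ contains the ideal $(e)$, and restriction to $P$ gives an
exact sequence
$$
0\to T(M)\to H^*(\HH_M)\to L_M/(e)\to0 .
$$
Moreover, $\dim L_M/(e)=nf/2$.
\end{lem}

\begin{proof}
Let $i:F\to M$ be the inclusion. The composition $i^*i_!$ is multiplication by
$e$ on $H^*(F)[u]$, which is injective. By the Thom isomorphism, the
equivariant exact sequence of the pair $(M,M\setminus F)$ therefore reduces to
$$
0\to H^*(F)[u]\xrightarrow{\,i_!\,}H_G^*(M)\to H^*(\HH_M)\to0 .
$$
The restriction to $P$ is induced by $i^*$. The map $i^*$ has kernel $T(M)$ and
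sends $\im(i_!)$ isomorphically onto $(e)$, which gives the exact sequence. By
Poincar\'e--Lefschetz duality, the image of $H^*(\HH_M)$ in $H^*(P)$ has
dimension $\frac12\beta_*(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Setting $u=1$ identifies the degree $k$ part of $L_X$ with $\ff_k$, by Lemma
\ref{module}. It identifies that of $L_{F\times F}$ with $\Sq H^{\le k/2}(F)$,
by Theorem \ref{kal}(2). The images of $H^*(\HH_X)$ and $H^*(\HH_{F\times F})$
in $H^*(P)$ are thus two subspaces of dimension $nf/2$, for which $d$ takes the
value $\varepsilon(X)$. Their sum has dimension
$q=\frac12(nf+\varepsilon(X))$. The Mayer--Vietoris sequence of \eqref{glue}
gives
$$
\beta_*(F(X^{[2]}))=\beta_*(\HH_X)+\beta_*(\HH_{F\times F})+nf-2q .
$$
Since $F\times F$ is Galois maximal, $\dim T(F\times F)=\binom f2$. Formula
\eqref{real-square} now follows from Lemma \ref{half}.

Assume from now on that $F\neq\emptyset$ and that $H^*(X;\ZZ)$ has no
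$2$-torsion. Write $\beta=\beta_*(X)=f+2m$. By Totaro's computation
\cite{totaro} (see \cite[Section 3]{KR-low}),
$\beta_*(X^{[2]})=\binom\beta2+n\beta-\beta_{\rm odd}(X)$. Hence
\begin{equation}\label{general}
\defi(X^{[2]})=m(\beta+f-1)+\big(2nm-\tau(X)\big)
+\big(\varepsilon(X)-\beta_{\rm odd}(X)\big).
\end{equation}
Abbreviate $H^{\le p}=H^{\le p}(F)$ and $\KK_k=\KK_k(X)$. In the sum defining
$\varepsilon(X)$, the terms with $k\ge2n$ vanish. Group the others in pairs
$k=2p,\,2p+1$, and use $d(U,V)=2\dim\frac{U+V}{V}+\dim V-\dim U$. This gives
\begin{equation}\label{eps}
\varepsilon(X)=\sum_{p=0}^{n-1}\Big(\dim\frac{\KK_{2p+1}}{\KK_{2p}}
+2\dim\frac{\KK_{2p}+H^{\le p}}{H^{\le p}}
+2\dim\frac{H^{\le p}+\KK_{2p+1}}{\KK_{2p+1}}\Big).
\end{equation}

The module $H_G^*(X)$ has $m$ cyclic torsion summands. By Remark \ref{degrees},
$\tau(X)\le(2n+1)m$, and the first terms in \eqref{eps} add up to at least
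$\beta_{\rm odd}(X)-2m$. So \eqref{general} gives
$\defi(X^{[2]})\ge m(\beta+f-4)$. Since $F$ is a nonempty closed manifold of
positive dimension, $f\ge2$. Thus $X^{[2]}$ is not maximal if $m>0$.

Suppose that $m=0$. Then $\dim\KK_k=\dim H^{\le k}(X)$, so the first terms in
\eqref{eps} add up to $\beta_{\rm odd}(X)$. By Poincar\'e duality on $X$, the
dimensions of $\KK_k$ and $\KK_{2n-1-k}$ add up to $f$. Lemma \ref{rho}(3)
therefore gives $\KK_k^\perp=\KK_{2n-1-k}$. Also
$(H^{\le p})^\perp=H^{\le n-1-p}$. Passing to orthogonal complements shows that
the second term in \eqref{eps} with index $p$ equals the third term with index
$n-1-p$. Substituting in \eqref{general} and applying $\Sq$ yields
\eqref{def-square}. The criterion for maximality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
If $H^{\rm odd}(X)=0$, then $H^*(X;\ZZ)$ has no $2$-torsion. By Theorem
\ref{D}, the maximality of $X^{[2]}$ forces that of $X$. For maximal $X$,
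formula \eqref{general} reads $\defi(X^{[2]})=\varepsilon(X)$, which vanishes
exactly when $X$ is effective. This proves 1).

For 2), take a real point as the origin. Since $c$ acts trivially on $H_1(X)$,
the lattice $H_1(X;\ZZ)$ has no regular summand. So, as a $G$-space, $X$ is the
product of $n$ circles with the trivial action and $n$ circles with a
reflection. The equivariant cohomology of each circle is free, on $1$ and a
generator of degree $1$. Under $r$, these generators give classes
$x_1,\dots,x_n\in H^1(F)$ and $y_1,\dots,y_n\in H^0(F)$, respectively. The
square-free monomials $x_Iy_J$ form a basis of $H^*(F)$, and $\Sq$ fixes each
of them. The space $\ff_k$ is spanned by the monomials with $|I|+|J|\le k$, and
$H^{\le k/2}(F)$ by those with $2|I|\le k$. Hence
$$
\varepsilon(X)=\sum_{i,j}\binom ni\binom nj|i-j|
=\sum_{s=-n}^n|s|\binom{2n}{n+s}=n\binom{2n}n .
$$
As $\beta_{\rm odd}(X)=2^{2n-1}$, the result follows from \eqref{general}.
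\end{proof}

\begin{rmk}
Let $X$ be effective and Galois maximal, with $H^{\rm odd}(X)=0$ and
$\defi(X)=a$, as in \cite[Theorem 5]{KR}. Then $\tau(X)=a/2$, and
\eqref{general} becomes
$$
\defi(X^{[2]})=a\big(\beta_*(X)+n-1\big)-\tfrac12a^2 .
$$
For the quadric ellipsoid this equals $8$. The term $a\beta_*$ in the formula
of \cite{KR} should apparently be read as $a\beta_*(F)$.
\end{rmk}

\begin{rmk}
If $H^*(X;\ZZ)$ has $2$-torsion, \eqref{real-square} still holds. Together with
the computation of $H^*(X^{[2]})$ in \cite{totaro}, it determines
$\defi(X^{[2]})$. We do not claim \eqref{def-square}, or the criterion derived
from it, in that case.
\end{rmk}

\end{document}
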